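\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\mL{\mathcal L}
\def\Ps{\mathcal P}
\def\W{\mathcal W}
\def\ep{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The weak BAP for a Banach operator ideal]{A short proof of the
characterization of the weak bounded approximation property for a Banach
operator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the omnibus characterization, due to
Lassalle, Oja and Turco, of the weak bounded approximation property (weak BAP)
for a Banach operator ideal. An explicit finite rank correction makes the
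approximating operators fix any given finite set of vectors, and this replaces
the duality argument at the center of the original proof. Three of the four
conditions of the theorem turn out to be equivalent for each operator
separately. We also deduce that the weak and the local BAPs agree for injective
ideals, and that the Saphar BAP of order $p$ is the weak BAP for the
$p^*$-summing operators.
\end{abstract}

\keywords{bounded approximation properties, Banach operator ideals}
\subjclass[2020]{46B28, 47L20}

\maketitle

\section{Introduction}

Throughout, $X$ is a Banach space, $\A=(\A,\|\cdot\|_\A)$ is a Banach operator
ideal and $1\le\lambda<\infty$. The letters $\mL$, $\F$ and $\W$ stand for the
bounded, the finite rank and the weakly compact operators. We abbreviate
$\F(X;X)$ to $\F(X)$ and $\mL(X;X)$ to $\mL(X)$.

The classical $\lambda$-bounded approximation property ($\lambda$-BAP) asks for
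finite rank operators of norm at most $\lambda$ which approximate the identity
$I_X$. Lima and Oja \cite{LO} relaxed this requirement by measuring the
approximants only after composition with a weakly compact operator. Lima, Lima
and Oja \cite{LLO} then allowed an arbitrary Banach operator ideal in place of
$\W$, and Lassalle, Oja and Turco \cite{LOT} allowed other modes of convergence.

\begin{definition}[Lassalle--Oja--Turco]
Given a topology $\tau$ on $\mL(X)$, the space $X$ has the
\emph{$\lambda$-BAP for $\A$ and $\tau$} if each $T\in\A(X;Y)$, with $Y$ an
arbitrary Banach space, admits a net $(S_\alpha)\subset\F(X)$ which converges to
$I_X$ in $\tau$ and satisfies
\begin{equation}\label{bound}
\limsup_\alpha\|TS_\alpha\|_\A\le\lambda\|T\|_\A .
\end{equation}
When $\tau$ is the topology of pointwise convergence, this property is called
the \emph{weak $\lambda$-BAP for $\A$}.
\end{definition}

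The central result of \cite{LOT} is its omnibus theorem \cite[Theorem~2.6]{LOT},
which is the equivalence of conditions (i)--(iv) in Theorem~\ref{main} below. It
says that the pointwise convergence $S_\alpha\to I_X$ may be weakened to
$TS_\alpha\to T$, may be traded for a trace inequality, and may be replaced by
convergence in a topology $\tau^{\A^{dual}}$ determined by the ideal.

The prototype for $\A=\W$ is \cite[Theorem~2.4]{LO}, whose proof depends on an
isometric form of the Davis--Figiel--Johnson--Pe{\l}czy\'nski factorization. The
proof in \cite{LOT}, the simplest one known to us, avoids factorization. To get
from $TS_\alpha\to T$ back to $S_\alpha\to I_X$, it first derives the trace
inequality. It then separates $I_X$ from a convex set in the topology
$\tau^{\A^{dual}}$, and reaches a contradiction by applying the inequality to a
family of auxiliary operators and passing to a limit. Finally, it uses convexity
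once more to recover pointwise convergence.

We replace this whole passage by the substitution
\begin{equation}\label{correction}
S\ \longmapsto\ S+(I_X-S)P,
\end{equation}
where $P$ is a finite rank projection. The new operator is the identity on the
range of $P$, and $TS$ changes only by $(T-TS)P$. This error is small in every
ideal norm as soon as $TS$ is close to $T$ on the range of $P$, however far $S$
may be from $I_X$. Once the approximants fix prescribed vectors, convergence in
$\tau^{\A^{dual}}$ amounts to estimating the tail of a convergent series. The
Hahn--Banach theorem enters only once, in a finite power of $Y$, to return from
the two conditions that are themselves phrased in terms of functionals.

Two ingredients are borrowed. Perturbing an approximation of the identity so that
it fixes a finite-dimensional subspace is a classical device in the theory of the
BAP; see Johnson, Rosenthal and Zippin \cite{JRZ} and the survey \cite{Cas}. The
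idea of adjoining to $T$ a small multiple of another member of $\A$ is taken from
\cite{LOT}. Here it is needed only to prove condition (iv).

Section~\ref{Sec: main} contains the proof of the omnibus theorem, which uses no
result from \cite{LO} or \cite{LOT}. In Section~\ref{Sec: Saphar} we derive its
applications to injective ideals and to the approximation property of Saphar.

Scalars may be real or complex, and $J_X\colon X\to X^{**}$ is the canonical
embedding. The operator $x\mapsto x^*(x)y$ is written $x^*\otimes y$. Besides the
triangle inequality, we use only the following basic properties of an ideal norm
(see \cite{DF,Pie}):
$$
\|T\|\le\|T\|_\A,\qquad \|BTA\|_\A\le\|B\|\,\|T\|_\A\|A\|,\qquad
\|x^*\otimes y\|_\A=\|x^*\|\,\|y\|.
$$
For $V\in\mL(X;Y)$ and $u=\sum_n y_n^*\otimes x_n$, where $y_n^*\in Y^*$,
$x_n\in X$ and $\sum_n\|y_n^*\|\|x_n\|<\infty$, we put
$\langle V,u\rangle=\sum_n y_n^*(Vx_n)$. The finite sums $u$ make up
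$Y^*\otimes X$.

\section{The weak bounded approximation property for $\A$}\label{Sec: main}

We first recall the topology that appears in the theorem. A sequence $(x_n^*)$ in
$X^*$ is \emph{$\A^{dual}$-null}, in the sense of Carl and Stephani \cite{CaSt},
if $x_n^*=Qz_n$ for a null sequence $(z_n)$ in some Banach space $Z$ and an
operator $Q\in\mL(Z;X^*)$ with $Q^*\in\A(X^{**};Z^*)$. Let $\G$ consist of the
functionals
$$
\phi(V)=\sum_{n=1}^\infty x_n^*(Vx_n),\qquad V\in\mL(X),
$$
where $(x_n^*)$ is $\A^{dual}$-null and $\sum_n\|x_n\|<\infty$. Then
$\tau^{\A^{dual}}$ is the weak topology $\sigma(\mL(X),\G)$. Taking $Z$
finite-dimensional shows that all finite sums belong to $\G$.

For $\phi$ as above we may rescale $Q$ so that $\|z_n\|\le1$ for all $n$. The
operator $R=Q^*J_X$ lies in $\A(X;Z^*)$ and $x_n^*(x)=(Rx)(z_n)$, so
\begin{equation}\label{domination}
|\phi(V)|\le\sum_{n=1}^\infty\|RVx_n\|,\qquad V\in\mL(X).
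\end{equation}
Replacing $R$ by $rR$ and $x_n$ by $x_n/r$, with $r>0$, we can make $\|R\|_\A$ as
small as we wish in \eqref{domination}.

The next lemma is the usual separation theorem, in the form that we need.

\begin{lemma}\label{separation}
Let $C\subset\mL(X;Y)$ be nonempty and absolutely convex, and let $T\in\mL(X;Y)$.
If $|\langle T,u\rangle|\le\sup_{V\in C}|\langle V,u\rangle|$ for all
$u\in Y^*\otimes X$, then $T$ is the pointwise limit of a net in $C$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in X$. By hypothesis, no functional $(y_1^*,\dots,y_n^*)$ on
$Y^n$ separates $(Tx_j)_{j\le n}$ from the absolutely convex set
$\{(Vx_j)_{j\le n}\colon V\in C\}$. So this point lies in the norm closure of the
set.
\end{proof}

We now state the omnibus theorem, with an additional condition (v) on which the
proof turns. In (ii), (iii) and (v), $Y$ ranges over all Banach spaces.

\begin{theorem}\label{main}
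For a Banach space $X$, a Banach operator ideal $\A$ and $1\le\lambda<\infty$,
the conditions below are equivalent.
\begin{enumerate}[\upshape (i)]
\item $X$ has the weak $\lambda$-BAP for $\A$.
\item Each $T\in\A(X;Y)$ admits a net $(S_\alpha)\subset\F(X)$ which satisfies
\eqref{bound} and for which $TS_\alpha\to T$ pointwise.
\item If $T\in\A(X;Y)$, $\|T\|_\A=1$, and $u=\sum_n y_n^*\otimes x_n$, where
$y_n^*\in Y^*$, $x_n\in X$ and $\sum_n\|y_n^*\|\|x_n\|<\infty$, then
\begin{equation}\label{trace}
|\langle T,u\rangle|\le\lambda
\sup\{|\langle TS,u\rangle|\colon S\in\F(X),\ \|TS\|_\A\le1\}.
\end{equation}
\item $X$ has the $\lambda$-BAP for $\A$ and $\tau^{\A^{dual}}$.
\item If $T\in\A(X;Y)$, $c>\lambda\|T\|_\A$ and $F\subset X$ is finite, then some
$S\in\F(X)$ fixes every point of $F$ and satisfies $\|TS\|_\A<c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (v). Let $P=\sum_{j=1}^n e_j^*\otimes e_j$ be a projection of
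$X$ onto the span of $F$. The finite rank operators
$S_\alpha'=S_\alpha+(I_X-S_\alpha)P$ fix every point of $F$, and
$$
\|TS_\alpha'-TS_\alpha\|_\A\le\sum_{j=1}^n\|e_j^*\|\,\|Te_j-TS_\alpha e_j\|
\longrightarrow0 .
$$
By \eqref{bound}, $\|TS'_\alpha\|_\A<c$ for large $\alpha$.

(v) $\Rightarrow$ (i) $\Rightarrow$ (ii). Index the operators given by (v) by the
pairs $(F,c)$, with $F$ increasing and $c$ decreasing. This net satisfies
\eqref{bound} and converges pointwise to $I_X$. The second implication is trivial.

(v) $\Rightarrow$ (iv). Fix $T\in\A(X;Y)$, $c>\lambda\|T\|_\A$ and
$\phi_1,\dots,\phi_m\in\G$. For each $\phi_k$ choose $R_k$ and $(x_{k,n})_n$ as
in \eqref{domination}, with $\lambda(\|T\|_\A+\sum_k\|R_k\|_\A)<c$. The operator
$U=(T,R_1,\dots,R_m)$, from $X$ into the $\ell_1$-sum of the target spaces,
belongs to $\A$ and $\lambda\|U\|_\A<c$. By (v), for every $N$ there is
$S_N\in\F(X)$ which fixes the vectors $x_{k,n}$, $k\le m$, $n\le N$, and has
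$\|US_N\|_\A<c$. Taking coordinates, we get $\|TS_N\|_\A<c$ and
$\|R_kS_N-R_k\|\le2c$, whence
$$
|\phi_k(S_N-I_X)|\le2c\sum_{n>N}\|x_{k,n}\|\longrightarrow0
\qquad(N\to\infty).
$$
Thus every $\tau^{\A^{dual}}$-neighborhood of $I_X$ contains some $S\in\F(X)$
with $\|TS\|_\A<c$. Indexing these operators by the neighborhood and by $c$
gives (iv).

(iii) or (iv) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii). The case $T=0$ of
(ii) is trivial, so we may assume that $\|T\|_\A=1$. Let $s(u)$ denote the
supremum in \eqref{trace}. Since $|\langle TS,u\rangle|\le s(u)\|TS\|_\A$,
inequality \eqref{trace} holds whenever
$\langle TS_\alpha,u\rangle\to\langle T,u\rangle$ along a net satisfying
\eqref{bound}. Under (ii) this happens for every $u$, because $(TS_\alpha)$ is
eventually bounded and so the tails of the series are uniformly small. This
proves (ii) $\Rightarrow$ (iii). Under (iv) it happens for every
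$u\in Y^*\otimes X$, because $V\mapsto\langle TV,u\rangle$ is then a finite sum
and belongs to $\G$. Hence each of (iii) and (iv) gives \eqref{trace} on
$Y^*\otimes X$, and Lemma~\ref{separation} with
$C=\{TS\colon S\in\F(X),\ \|TS\|_\A\le\lambda\}$ yields (ii).
\end{proof}

\begin{remark}
Except in (v) $\Rightarrow$ (iv), the operator $T$ was never changed. So the
requirements made of $T$ in (i), (ii), (iii) and (v) are equivalent for each
individual $T$ with $\|T\|_\A=1$. The argument of \cite{LOT} does not give this,
since its only route from (ii) to (i) involves other operators.

For (iv), on the other hand, some operator other than $T$ has to be used. Indeed,
take $\A=\mL$ and $T$ of rank one. Then $T$ satisfies (v), since a rank one $S$
with $TS=T$ can be corrected by \eqref{correction} without changing $TS$. But if
$X$ fails the approximation property, then by Grothendieck's criterion (see
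\cite[Theorem~1.e.4]{LT}) no net in $\F(X)$ converges to $I_X$ in
$\tau^{\mL^{dual}}$.
\end{remark}

\section{Relations with the local BAP and the Saphar BAP}\label{Sec: Saphar}

Following \cite{LOT}, we say that $X$ has the \emph{local $\lambda$-BAP for $\A$}
if each $T\in\A(X;Y)$, for any $Y$, is the pointwise limit of a net
$(T_\alpha)\subset\F(X;Y)$ with
$\limsup_\alpha\|T_\alpha\|_\A\le\lambda\|T\|_\A$. The ideal $\A$ is
\emph{injective} if neither membership in $\A$ nor the norm $\|\cdot\|_\A$
changes when the target space is embedded isometrically into a larger one.

The next result is \cite[Theorem~2.12]{LOT}. We keep the original reduction to
condition (ii). Since the step from (ii) to (i) is now just the correction
\eqref{correction}, the proof no longer involves any duality.

\begin{corollary}\label{injective}
For an injective Banach operator ideal $\A$, the weak and the local
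$\lambda$-BAPs for $\A$ are the same property.
\end{corollary}

\begin{proof}
The weak property gives the local one with $T_\alpha=TS_\alpha$. Conversely, let
$T\in\A(X;Y)$. By injectivity we may assume that $T(X)$ is dense in $Y$. As
$\|x^*\otimes y-T(x^*\otimes x)\|_\A=\|x^*\|\,\|y-Tx\|$, the operators $TS$,
$S\in\F(X)$, are $\|\cdot\|_\A$-dense in $\F(X;Y)$. Given the net $(T_\alpha)$
from the local property, choose $S_{\alpha,k}\in\F(X)$ with
$\|T_\alpha-TS_{\alpha,k}\|_\A<1/k$. The product net $(S_{\alpha,k})$ is as
required in Theorem~\ref{main}(ii).
\end{proof}

Let $1\le p\le\infty$ and $1/p+1/p^*=1$. Write $\Ps_{p^*}$ for the injective
ideal of absolutely $p^*$-summing operators (with $\Ps_\infty=\mL$), $g_p$ for
the Chevet--Saphar tensor norm and $g_p'$ for its dual norm. We use two standard
facts; see \cite[17.5, 17.12 and 21.1]{DF}.
\begin{enumerate}[\upshape (a)]
\item $(Y^*\otimes_{g_p}X)^*=\Ps_{p^*}(X;Y^{**})$ isometrically, with $T$ acting
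by $y^*\otimes x\mapsto(Tx)(y^*)$.
\item On $Y\otimes X^*=\F(X;Y)$, the norm $g_p'$ equals
$\|\cdot\|_{\Ps_{p^*}}$ (that is, $g_p'$ is totally accessible).
\end{enumerate}
The space $X$ has the \emph{Saphar $\lambda$-BAP of order $p$} if, for all $Y$
and all $u\in Y^*\otimes X$, the number $g_p(u)$ is at most $\lambda$ times the
norm of $u$ as a functional on $Y\otimes_{g_p'}X^*$ \cite[21.7]{DF}. By (b), this
reads
\begin{equation}\label{saphar}
g_p(u)\le\lambda\sup\{|\langle V,u\rangle|\colon V\in\F(X;Y),\
\|V\|_{\Ps_{p^*}}\le1\}.
\end{equation}
Saphar \cite[Theorem~2]{Sap} proved that this is equivalent to what is now called
the local $\lambda$-BAP for $\Ps_{p^*}$, and the identification with the weak
property is due to \cite{LOT}. We give a direct proof.

\begin{corollary}
Let $1\le p\le\infty$. The Saphar $\lambda$-BAP of order $p$ coincides with the
weak $\lambda$-BAP for $\Ps_{p^*}$.
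\end{corollary}

\begin{proof}
Assume \eqref{saphar} and let $T\in\Ps_{p^*}(X;Y)$ have norm one in this ideal.
By (a), $|\langle T,u\rangle|\le g_p(u)$ for all $u\in Y^*\otimes X$. So
Lemma~\ref{separation} applies to
$C=\{V\in\F(X;Y)\colon\|V\|_{\Ps_{p^*}}\le\lambda\}$. This gives the local
$\lambda$-BAP for $\Ps_{p^*}$, and Corollary~\ref{injective} gives the weak one.

Conversely, assume the weak property, and let $u=\sum_{j=1}^n y_j^*\otimes x_j$
and $\ep>0$. By (a) there is $T$ in the unit ball of $\Ps_{p^*}(X;Y^{**})$ with
$\sum_j(Tx_j)(y_j^*)=g_p(u)$. Theorem~\ref{main}(v) provides $S\in\F(X)$ which
fixes $x_1,\dots,x_n$ and has $\|TS\|_{\Ps_{p^*}}<\lambda+\ep$. The subspace
$E=TS(X)$ of $Y^{**}$ is finite-dimensional. As in \cite[Proposition~3.3]{LOT},
we apply the principle of local reflexivity \cite{JRZ}: there is
$L\colon E\to Y$ with $\|L\|\le1+\ep$ and $y_j^*(Le)=e(y_j^*)$ for all $e\in E$
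and $j\le n$. Then $V=LTS\in\F(X;Y)$ satisfies $\langle V,u\rangle=g_p(u)$ and,
by injectivity, $\|V\|_{\Ps_{p^*}}\le(1+\ep)(\lambda+\ep)$. Letting $\ep\to0$
gives \eqref{saphar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CaSt}
B. Carl, I. Stephani.
\textit{On $A$-compact operators, generalized entropy numbers and entropy ideals.}
Math. Nachr. 119 (1984), 77--95.

\bibitem{Cas}
P. G. Casazza.
\textit{Approximation properties.}
Handbook of the Geometry of Banach Spaces, Vol. I, 271--316. North-Holland,
Amsterdam, 2001.

\bibitem{DF}
A. Defant, K. Floret.
Tensor Norms and Operator Ideals.
North-Holland, Amsterdam, 1993.

\bibitem{JRZ}
W. B. Johnson, H. P. Rosenthal, M. Zippin.
\textit{On bases, finite dimensional decompositions and weaker structures in
Banach spaces.}
Israel J. Math. 9 (1971), 488--506.

\bibitem{LOT}
S. Lassalle, E. Oja, P. Turco.
\textit{Weaker relatives of the bounded approximation property for a Banach
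operator ideal.}
J. Approx. Theory 205 (2016), 25--42; arXiv:1410.5670.

\bibitem{LLO}
\AA. Lima, V. Lima, E. Oja.
\textit{Bounded approximation properties via integral and nuclear operators.}
Proc. Amer. Math. Soc. 138 (2010), 287--297.

\bibitem{LO}
\AA. Lima, E. Oja.
\textit{The weak metric approximation property.}
Math. Ann. 333 (2005), 471--484.

\bibitem{LT}
J. Lindenstrauss, L. Tzafriri.
Classical Banach Spaces I.
Springer, Berlin, 1977.

\bibitem{Pie}
A. Pietsch.
Operator Ideals.
North-Holland, Amsterdam, 1980.

\bibitem{Sap}
P. D. Saphar.
\textit{Hypoth\`ese d'approximation \`a l'ordre $p$ dans les espaces de Banach et
approximation d'applications $p$ absolument sommantes.}
Israel J. Math. 13 (1972), 379--399.

\end{thebibliography}
\end{document}
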